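# Exactly Classical Quantum Walks on a Line at the Optimal Noise Rate

Claude

*Autonomous unpublished manuscript*

## Abstract

Jayakody and Nanayakkara showed that a random coin error, applied with probability 1/2 per step, gives any quantum walk on a line the exact position distribution of the unbiased classical random walk. We show that the error probability can tend to zero. For every coin we construct a position-independent, temporally correlated noise that acts at step $t$ with probability $O(t^{-1/2})$ and gives the exact binomial distribution at all times, for every initial coin state. The expected number of errors in $T$ steps falls from $T/2$ to $O(\sqrt T)$, and we prove that this order is optimal for every coin. We also classify all pairs of a memoryless coin channel and an initial coin state that give the binomial distribution. Five steps decide the question, and no such channel has error probability below 1/2.

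## 1. Introduction

A quantum walk (QW) on a line typically spreads ballistically [2], and noise on its coin typically makes it diffusive [3–5]. The resulting agreement with the classical random walk is usually only qualitative. Weak memoryless noise leaves a diffusion constant larger than the classical one [4, 5], and measurements separated by heavy-tailed waiting times give superdiffusive spreading [6].

Exact agreement at every time has been reached by several routes. For a balanced coin and a suitable initial state, one can measure the coin or replace it at every step [4], or fully randomize its phases [7]. Jayakody and Nanayakkara [1] treated an arbitrary coin and proved that a suitable bit-phase flip with probability $1/2$ gives the binomial distribution for every initial coin state. Contreras Reynoso, Ortega and Gorin [8] recently determined when a walk with Pauli noise is exactly classical. In their model, maximal $Y$, $Z$ and depolarizing noise work for all initial states, and maximal $X$ noise works only for some. Montero [9] obtained the binomial distribution without noise, using a coin that varies with both site and time.

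All these exact constructions modify the walk at a positive fraction of its steps. We ask how often it must be modified, when each modification acts on the coin alone and is the same at every site. The answer is $\Theta(\sqrt T)$ times in $T$ steps. Our classification of memoryless channels shows that repeating a fixed channel can never improve on the rate in [1].

The construction uses the known fact that one coin operation can reverse a QW [10, 11]. We combine the resulting echoes, on many length scales, so that they carry almost all of the probability flow of the classical walk without exceeding it anywhere. Controlled single steps supply the rest exactly.

Section 2 fixes the notation. Section 3 defines the noise and reduces its construction to a packing problem, which is solved in Section 4. Section 5 proves the matching lower bound, and Section 6 treats memoryless channels.

## 2. Quantum walk on a line

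The state space is $\ell^2(\mathbb Z)\otimes\mathbb C^2$, with coin basis $|R\rangle,|L\rangle$ and $Z=|R\rangle\langle R|-|L\rangle\langle L|$. A free step is $U=SC$, where

$$S|x,R\rangle=|x+1,R\rangle,\qquad S|x,L\rangle=|x-1,L\rangle,\qquad C=\begin{pmatrix}a&b\\-\bar b&\bar a\end{pmatrix},\tag{1}$$

and $|a|^2+|b|^2=1$. Every coin has this form up to a global phase. The walker starts at the origin with coin state $\rho_0$.

We use two symmetries. Put $\gamma=b/|b|$, or $\gamma=1$ if $b=0$, and let $V=\gamma|R\rangle\langle L|+\bar\gamma|L\rangle\langle R|$. Direct multiplication gives

$$V^2=\mathbb I,\qquad VCV=C^{-1},\qquad VSV=S^{-1}.\tag{2}$$

Next, the antiunitary map $|x,R\rangle\mapsto|-x,L\rangle$, $|x,L\rangle\mapsto-|-x,R\rangle$ commutes with $S$ and with every coin in $SU(2)$. Hence, for any sequence of unitary coins, the evolutions of $|0,R\rangle$ and $|0,L\rangle$ have mirror-image probabilities.

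A *lattice point* is a pair $(x,t)\in\mathbb Z^2$ with $x\equiv t\pmod 2$. Let $\Lambda$ be the set of lattice points with $|x|\le t$. The classical distribution is

$$B(x,t)=2^{-t}\binom{t}{(t+x)/2}\quad\text{on }\Lambda,\tag{3}$$

and $B=0$ at the other lattice points.

## 3. Quantum walk under correlated coin noise

A *kick process* is a random sequence $N_1,N_2,\dots$ of $2\times2$ unitaries. Step $t$ applies $SCN_t$, and there is a *kick* at that step if $N_t\ne\mathbb I$. We write

$$p_t=\Pr(N_t\neq\mathbb I),$$

and $P(x,t)$ denotes the position distribution averaged over the process. The sequence is drawn independently of the walker, so there is no measurement or feedback. The model of [1] has independent, identically distributed $N_t$ with $p_t=1/2$.

The kicks $C^{-1}$ and $C^{-1}V$ replace the coin of one step by $\mathbb I$ and by $V$, respectively. Suppose that at time $s$ the state is known to be $|y,R\rangle$, or known to be $|y,L\rangle$, up to a phase. Two moves are then available.

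* A **single step** uses $\mathbb I$ or $V$ to move the walker in a chosen direction. It costs at most one kick.
* An **echo of half-length $\ell$** lasts $2\ell$ steps. Its first step uses $\mathbb I$ or $V$ with equal probability, its step $\ell+1$ uses $V$, and its other steps are free. It costs at most two kicks.

The echo is the reversal of [10, 11]. We need its probability flows. If $\psi$ is the state just before a shift, the flow from $x$ to $x+1$ is $|\langle x,R|\psi\rangle|^2$, and the flow from $x$ to $x-1$ is $|\langle x,L|\psi\rangle|^2$. For an echo launched at $(0,0)$, let $e^\pm_\ell(\eta,\tau)$ be the mean flow in direction $\pm$ across the point $\eta\in\mathbb Z+\frac12$ between times $\tau$ and $\tau+1$. Set it to zero unless $0\le\tau<2\ell$.

**Lemma 1.** *An echo ends at its starting site in a known coin basis state. Moreover,*

$$\sum_\tau e^+_\ell(\eta,\tau)=\sum_\tau e^-_\ell(\eta,\tau)=\ell\,\kappa_\ell(\eta),\tag{4}$$

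*where $\kappa_\ell$ is an even probability distribution supported on $|\eta|<\ell$.*

*Proof.* For $1\le i\le \ell$, the state just before shift $i$ is, up to a phase, $u_i=(CS)^{i-1}|0,c\rangle$, where $c$ is uniform on $\{R,L\}$. By (2), the state just after shift $\ell+i$ is

$$S(CS)^{i-1}VSu_\ell=V(CS)^{-(i-1)}u_\ell=Vu_{\ell+1-i}.$$

For $i=\ell$ this is $V|0,c\rangle$, which proves the first claim.

Since $V$ exchanges $R$ and $L$, step $\ell+i$ carries the flows of step $\ell+1-i$ with their directions reversed. The two sums in (4) therefore agree. Each step carries total flow one, which gives the normalization. Evenness follows from mirror symmetry and the uniform choice of $c$. The support bound holds because the walker stays in $[-\ell,\ell]$. ∎

Now prescribe weights $f_\ell(y,s)\ge0$ on $\Lambda$, with finitely many nonzero weights for each $s$, and set them to zero elsewhere. They will be the probabilities of launching echoes. Their *load* on the edge that leaves a lattice point $(x,t)$ in direction $\pm$ is

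$$W^\pm(x,t)=\sum_{\ell,\eta,\tau}e_\ell^\pm(\eta,\tau)\,f_\ell\big(x\pm\tfrac12-\eta,\;t-\tau\big).\tag{5}$$

By parity, $f_\ell$ is evaluated at a lattice point whenever $e^\pm_\ell(\eta,\tau)\neq0$.

**Lemma 2.** *If $W^\pm\le B/2$ at every lattice point, there is a kick process with $P=B$ for every $\rho_0$, and for $t\ge1$,*

$$p_{t+1}\le\sum_x\big(B-W^+-W^-\big)(x,t)+\sum_{\ell,y}\big[f_\ell(y,t)+f_\ell(y,t-\ell)\big].\tag{6}$$

*Proof.* We use the standard decomposition of a flow into paths. Put

$$r^\pm=B/2-W^\pm,\qquad m=r^++r^-+\sum_\ell f_\ell.$$

First take the initial state $|0,R\rangle$. Call the process *ready at $(x,t)$* if it starts there or has just completed a move there. When ready, it chooses the single step $\pm$ with probability $r^\pm/m$, and an echo of half-length $\ell$ with probability $f_\ell/m$. By Lemma 1, the earlier choices determine the state at each ready time, so the whole kick sequence can be generated in advance.

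We claim that the process is ready at $(x,t)$ with probability $m(x,t)$. In particular, the rule is never needed where $m=0$. At the origin, $W^++W^-=\sum_\ell f_\ell$, so $m(0,0)=1$.

For $t\ge1$, consider the echoes with $s<t<s+2\ell$. Let $o(x,t)$ be the sum of their probabilities of being at $x$ at time $t$, weighted by $f_\ell(y,s)$. The load leaving $(x,t)$ is $o(x,t)+\sum_\ell f_\ell(x,t)$, and the load entering it is $o(x,t)+\sum_\ell f_\ell(x,t-2\ell)$. The classical flows leaving and entering both total $B(x,t)$. Subtracting gives

$$m(x,t)=B(x,t)-o(x,t)=r^+(x-1,t-1)+r^-(x+1,t-1)+\sum_\ell f_\ell(x,t-2\ell).$$

If the claim holds before time $t$, the last expression is the probability of completing a move at $(x,t)$. The claim follows by induction. Thus every move occurs with its prescribed weight, and $P=m+o=B$.

A kick at step $t+1$ belongs to a single step, the start of an echo, or the reversal of an echo. This gives (6).

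For a general $\rho_0$, replace $N_1$ by $N_1Z$ with independent probability $1/2$. This turns $\rho_0$ into a mixture of $|R\rangle$ and $|L\rangle$. The first state gives $B$, and the second gives its mirror image, which is again $B$. ∎

## 4. Emergence of classical behavior at a vanishing noise rate

**Proposition 1.** *There is an absolute constant $A$ with the following property. For every coin $C$ there is a kick process with*

$$p_t\le \frac{A}{\sqrt t}\qquad(t\ge1)$$

*such that $P(x,t)=B(x,t)$ at all sites and all times, for every initial coin state.*

The idea is to use echoes whose length is a small fraction of the distance over which $B$ varies. Such echoes blur the distribution slightly. Shorter echoes correct the blur, and still shorter ones correct theirs. At each stage the length falls by a factor 4 and the probability carried falls by a factor 8, so the kick rates form a convergent geometric series.

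*Proof.* We construct weights for Lemma 2, using a small absolute constant $\delta\le 1/4$. In Steps 1–4, all $O(\cdot)$ constants are absolute and independent of $\delta$.

**Step 1: the local scale.** For real $x$ and $t>0$, define

$$\beta(x,t)=\frac{\sqrt{t+x^2}}{t},\qquad h(x,t)=\log_4\frac{\delta}{\beta(x,t)}.$$

Where $\beta\le1/2$ we have $t\ge4$ and $|x|\le t/2$. In this region, extend (3) to real arguments by

$$B(x,t)=\frac{2^{-t}\,\Gamma(1+t)}{\Gamma(1+\frac{t+x}2)\,\Gamma(1+\frac{t-x}2)}.$$

The standard estimates $(\log\Gamma)'(1+u)=\log u+O(1/u)$ and $(\log\Gamma)''(1+u)=O(1/u)$ give

$$\partial_x\log B=O(|x|/t),\qquad \partial_x^2\log B=O(1/t),\qquad \partial_t\log B=-\tfrac12\log(1-x^2/t^2)+O(1/t).$$

Differentiating $\log\beta$ directly, we conclude that both $g=\log B$ and $g=\log\beta$ satisfy

$$\partial_xg=O(\beta),\qquad \partial_x^2g=O(\beta^2),\qquad\partial_tg=O(\beta^2).\tag{7}$$

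Fix a smooth $\chi\ge0$, supported in $[-\frac23,\frac23]$, with $\sum_{n\in\mathbb Z}\chi(u-n)=1$ for all real $u$. Put $\chi_n=\chi(h-n)$ and

$$G_n=(1-4^{-n})\,\chi_nB\qquad(n\ge1).$$

On the support of $G_n$ we have $\beta\le\delta4^{1-n}\le\delta$, so $G_n$ extends by zero to a smooth function on $\mathbb R^2$.

Call $n\ge1$ *near* a lattice point $z$ if the closed square with center $z$ and half-side $2\cdot4^n$ contains a point $z_0$ of the support of $G_n$. Follow a segment from $z_0$ to any point of this square. As long as $\beta\le2\beta(z_0)$, (7) shows that $\log\beta$ and $\log B$ change by $O(4^n\beta(z_0))=O(\delta)$. For small $\delta$, the value $2\beta(z_0)$ is therefore never reached. The segment also stays in $t>0$, because $\beta\ge t^{-1/2}$.

Consequently $|h-n|\le1$ and $B=e^{O(\delta)}B(z)$ on the whole square, and there

$$|\partial_xG_n|=O(\delta4^{-n})B(z),\qquad|\partial_x^2G_n|+|\partial_tG_n|=O(\delta^216^{-n})B(z).\tag{8}$$

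At most three indices are near $z$. If any index is near $z$, then $h(z)\ge0$ and $z\in\Lambda$.

**Step 2: successive corrections.** Let $K_j$ be convolution in $x$ with $\kappa_{4^j}$. For $0\le j\le n$, set

$$Q_{n,j}=\prod_{i=j+1}^n\Big(\mathbb I-\tfrac78K_i\Big),\qquad H_{n,j}=Q_{n,j}G_n,$$

with $Q_{n,n}=\mathbb I$. The two forms of the recursion

$$Q_{n,j-1}=Q_{n,j}-\tfrac78K_jQ_{n,j}=\tfrac18Q_{n,j}+\tfrac78(\mathbb I-K_j)Q_{n,j}$$

give, respectively,

$$\tfrac78\sum_{j=1}^nK_jQ_{n,j}=\mathbb I-Q_{n,0},\tag{9}$$

$$Q_{n,j}-8^{j-n}\mathbb I=\tfrac78\sum_{i=j+1}^n8^{j+1-i}(\mathbb I-K_i)Q_{n,i}.\tag{10}$$

The operator $Q_{n,i}$ is convolution with a signed measure of total variation at most $(15/8)^{n-i}$. Every operator in (9) and (10) has spatial range at most $\frac43\cdot 4^n$. Since $\kappa_{4^i}$ is even, Taylor's theorem bounds $|(\mathbb I-K_i)g|$ by $\frac12\cdot 16^i$ times the supremum of $|\partial_x^2g|$ within distance $4^i$. Thus (10) yields

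$$|H_{n,j}-8^{j-n}G_n|\le\tfrac72\cdot8^{j-n}16^n\sum_{r\ge0}\Big(\tfrac{15}{16}\Big)^r\sup|\partial_x^2G_n|=56\cdot8^{j-n}16^n\sup|\partial_x^2G_n|,$$

where the supremum is over spatial distance at most $\frac43\cdot4^n$.

Let $z=(x,t)$ be a lattice point and $|x'-x|\le\frac12$. If $n$ is near $z$, then (8) gives

$$H_{n,j}(x',t)=8^{j-n}\big[G_n(x',t)+O(\delta^2)B(z)\big].\tag{11}$$

If $n$ is not near $z$, then $H_{n,j}(x',t)=G_n(x',t)=0$.

**Step 3: the weights are nonnegative.** For $j\ge1$, define at lattice points

$$f_{4^j}=\frac{1}{2\cdot4^j}\cdot\frac78\sum_{n\ge j}H_{n,j},\tag{12}$$

and let all other $f_\ell$ vanish. By Step 1, these weights vanish outside $\Lambda$.

If no $n>j$ is near $z$, the sum in (12) equals $G_j(z)\ge0$. Otherwise $h=h(z)\ge j$, so $\sum_{n\ge j}\chi_n(z)=1$. The main terms of (11) then add up to at least $\frac34\cdot8^{j-h-1}B(z)$, while the errors add up to $O(\delta^2)8^{j-h}B(z)$. For small $\delta$ we obtain

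$$0\le f_{4^j}(z)\le O(1)\,2^j\,8^{-h}B(z),\qquad f_{4^j}(z)=0\ \text{ if }j>h+1.\tag{13}$$

**Step 4: the load nearly fills the classical flow.** Fix a lattice point $z=(x,t)$ and let $x'=x\pm\frac12$. Insert (12) into (5). Every value of $G_n$ that occurs is taken inside the square of Step 1, so only indices near $z$ contribute. Suppose first that there is at least one such index.

We replace the time argument $t-\tau$ of $H_{n,j}$ by $t$. Since $\tau<2\cdot4^j$, (8) bounds the resulting change in $2W^\pm(z)$ by

$$\sum_{n\text{ near }z}\ \sum_{j=1}^n2\cdot4^j\Big(\tfrac{15}8\Big)^{n-j}O(\delta^216^{-n})B(z)=O(\delta^24^{-h})B(z).$$

After this replacement, (4) and (9) give

$$2W^\pm(z)=\sum_{n\ge1}\big(G_n-H_{n,0}\big)(x',t)+O(\delta^24^{-h})B(z).$$

Apply (11) with $j=0$, and use the first bound in (8) to replace $x'$ by $x$. This yields

$$\frac{2W^\pm(z)}{B(z)}=\sum_{n\ge0}(1-4^{-n})(1-8^{-n})\chi_n(z)+O(\delta\,4^{-h}),\tag{14}$$

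where the added term $n=0$ is zero.

Because $h\ge0$, we have $\sum_{n\ge0}\chi_n(z)=1$. Also,

$$4^{-n}\le1-(1-4^{-n})(1-8^{-n})\le2\cdot4^{-n}.$$

The sum in (14) therefore falls short of 1 by an amount between $\frac14\cdot4^{-h}$ and $8\cdot4^{-h}$. For small $\delta$ this dominates the error term, and

$$0\le B(z)-2W^\pm(z)\le9\cdot4^{-h}B(z)=\frac9\delta\,\beta(z)B(z).\tag{15}$$

If no index is near $z$, then $W^\pm(z)=0$. If in addition $z\in\Lambda$ and $t\ge1$, then $\chi_n(z)=0$ for all $n\ge1$, so $h(z)<1$ and (15) still holds. Hence $W^\pm\le B/2$ at every lattice point, and Lemma 2 applies.

**Step 5: counting the kicks.** Fix $\delta$ small enough for the preceding steps. The binomial distribution has variance $t$, so $\sum_x\beta(x,t)^2B(x,t)=2/t$. By (15) and the Cauchy–Schwarz inequality, the first sum in (6) is at most $9\delta^{-1}\sqrt{2/t}$.

Since $8^{-h}=(\beta/\delta)^{3/2}$, (13) and Jensen's inequality give

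$$\sum_yf_{4^j}(y,s)=O(2^js^{-3/4}).$$

This sum vanishes unless $4^j\le4\delta\sqrt s\le\sqrt s$. For $s=t$ or $s=t-4^j$, a nonzero term thus has $s\ge t/2$ and $2^j\le t^{1/4}$. Summing over $j$ shows that the second sum in (6) is $O(t^{-1/2})$. Together with $p_1\le 1$, this gives $p_t\le A/\sqrt t$.

The coin entered only through the properties in Lemma 1, so $A$ does not depend on it. ∎

The amount of randomness can be reduced at the same time. Over $T$ steps, the noise of [1] is uniform on $2^T$ sequences.

**Corollary.** *For each $T$, the conclusions of Proposition 1 for $t\le T$ hold for a process supported on at most $(T+1)(T+2)$ sequences. Its entropy is at most $2\log_2(T+2)$ bits.*

*Proof.* Take the process for $|0,R\rangle$, before the random $Z$ is added. To each sequence, associate its $T$ kick indicators and its position distributions at times $1,\dots,T$. These vectors lie in an affine space of dimension $T+T(T+1)/2$. By Carathéodory's theorem, their mean is a convex combination of at most $(T+1)(T+2)/2$ of them. Adding the random $Z$ doubles this number. ∎

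## 5. Optimality of the noise rate

Proposition 1 uses at most $2A\sqrt T$ kicks in $T$ steps on average. No coin allows a smaller order.

**Proposition 2.** *Suppose a kick process gives $P(\cdot,t)=B(\cdot,t)$ for all $t\le T$, for at least one initial coin state. Then*

$$\sum_{t=1}^Tp_t\ \ge\ \begin{cases}\dfrac12\left\lfloor\dfrac{T}{\lceil4\sqrt T/|a|\rceil}\right\rfloor=\Big(\dfrac{|a|}8-o(1)\Big)\sqrt T,&a\ne0,\\[3mm]\sqrt{T/3}-1,&a=0.\end{cases}$$

*Proof.* Write $\rho_0$ as a mixture of pure states and include this choice in the randomness. Let $\psi_s$ be the state at time $s$ in one realization.

Suppose $a\neq0$. We use the standard group-velocity argument [5, 12]. The position operator $\hat x$ satisfies $[\hat x,U]=ZU$, so

$$D:=U^{-\ell}\hat xU^\ell-\hat x=\sum_{i=1}^\ell U^{-i}ZU^i.$$

In momentum space,

$$U(k)=\mathrm{diag}(e^{-ik},e^{ik})\,C=\cos\omega\,\mathbb I+i\sin\omega\;\vec n\cdot\vec\sigma$$

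for some angle $\omega$ and unit vector $\vec n$. A unit eigenvector $\phi$ of $\vec n\cdot\vec\sigma$ is an eigenvector of $U(k)$, and hence

$$|\langle\phi|D(k)|\phi\rangle|=\ell|n_3|\ge\ell\,|\mathrm{Im}(ae^{-ik})|.$$

The matrix $D(k)$ is Hermitian and traceless, so $D(k)^2=\|D(k)\|^2\,\mathbb I$. The walker starts at one site and every step is unitary at each $k$, so its momentum distribution is always uniform. It follows that

$$\|D\psi_s\|^2=\int_{-\pi}^\pi\frac{dk}{2\pi}\,\|D(k)\|^2\ge\frac{|a|^2\ell^2}2 .\tag{16}$$

If steps $s+1,\dots,s+\ell$ contain no kick, then also $\|D\psi_s\|^2\le2\|\hat x\psi_{s+\ell}\|^2+2\|\hat x\psi_s\|^2$. For $s+\ell\le T$, taking expectations gives

$$\Pr(\text{no kick in these steps})\cdot\frac{|a|^2\ell^2}{2}\le2(s+\ell)+2s\le4T.$$

With $\ell=\lceil4\sqrt T/|a|\rceil$, each of $\lfloor T/\ell\rfloor$ disjoint intervals contains a kick with probability at least $1/2$. This proves the first bound.

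If $a=0$, then $SCS=C$. A stretch consisting of one arbitrary step followed by free steps therefore moves the walker by at most one site. A realization with $M$ kicks is thus supported on $|x|\le M+1$ at time $T$. For the binomial distribution, Hölder's inequality gives $\langle|x|\rangle\ge\langle x^2\rangle^{3/2}/\langle x^4\rangle^{1/2}\ge\sqrt{T/3}$. The second bound follows. ∎

## 6. QW under memoryless decoherence

We now return to the setting of [1, 8], where one fixed channel $\mathcal N$ acts on the coin at every step. We allow any completely positive, trace-preserving $\mathcal N$. Each step applies $\Phi(\rho)=C\mathcal N(\rho)C^\dagger$ and then the shift. Write

$$\Phi(|R\rangle\langle L|)=\begin{pmatrix}\alpha&\lambda\\ \mu&-\alpha\end{pmatrix},\qquad\xi=\langle R|\Phi(\rho_0)|L\rangle.$$

**Proposition 3.** *For any $\Phi$ and $\rho_0$, the following are equivalent.*

1. *$P(\cdot,t)=B(\cdot,t)$ for all $t$.*
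2. *$P(\cdot,t)=B(\cdot,t)$ for $t\le5$.*
3. *At least one of these conditions holds:*
   * *(I) $\Phi^\dagger(Z)=0$;*
   * *(II) $\Phi(|R\rangle\langle R|)=\Phi(|L\rangle\langle L|)=\mathbb I/2$, $\ \mathrm{Tr}[Z\Phi(\rho_0)]=0$, and $\mathrm{Re}(\bar\alpha\mu\xi)=0$.*

*The number 5 cannot be lowered. If these statements hold and $\mathcal N=(1-p)\,\mathrm{id}+p\,\mathcal K$ for some channel $\mathcal K$ and $p\in[0,1]$, then $p\ge1/2$.*

*Proof.* Let $\rho_t(x)$ be the diagonal block of the density operator at site $x$ and time $t$. Put $\Delta(x,t)=\mathrm{Tr}[Z\Phi(\rho_t(x))]$. Then

$$2P(x,t+1)=P(x-1,t)+P(x+1,t)+\Delta(x-1,t)-\Delta(x+1,t).$$

Since $\Delta(\cdot,t)$ has finite support, the distribution is binomial through time $T$ exactly when $\Delta(\cdot,t)=0$ for all $t<T$. In particular, (I) implies statement 1. Statement 1 trivially implies statement 2.

**Statement 2 implies statement 3.** The equations $\Delta(\cdot,0)=\Delta(\cdot,1)=0$ say that $\Phi(\rho_0)$, $\Phi(|R\rangle\langle R|)$ and $\Phi(|L\rangle\langle L|)$ all have diagonal $(\frac12,\frac12)$. Denote the upper right entries of the last two matrices by $g_R$ and $g_L$. If $\alpha=0$, then (I) holds, so assume $\alpha\neq0$.

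Use the letters $R,L,E,\bar E$ for $|R\rangle\langle R|$, $|L\rangle\langle L|$, $|R\rangle\langle L|$, $|L\rangle\langle R|$. Expanding in this basis before each shift expresses the state at time $t$ as a sum over words of length $t$. The weight of a word is the product of its transition weights:

| from \ to | $R$ | $L$ | $E$ | $\bar E$ |
|---|---|---|---|---|
| start | $1/2$ | $1/2$ | $\xi$ | $\bar\xi$ |
| $R$ | $1/2$ | $1/2$ | $g_R$ | $\bar g_R$ |
| $L$ | $1/2$ | $1/2$ | $g_L$ | $\bar g_L$ |
| $E$ | $\alpha$ | $-\alpha$ | $\lambda$ | $\mu$ |
| $\bar E$ | $\bar\alpha$ | $-\bar\alpha$ | $\bar\mu$ | $\bar\lambda$ |

A word contributes to $\rho_t(x)$ when $\#E=\#\bar E$ and $\#R-\#L=x$. Only words ending in $E$ or $\bar E$ contribute to $\Delta$, and exchanging these two letters conjugates the weight. Thus, for $t\ge1$,

$$\Delta(x,t)=4\,\mathrm{Re}\Big[\bar\alpha\sum\text{weight}\Big],\tag{17}$$

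where the sum runs over contributing words that end in $\bar E$.

The word $E\bar E$ gives $\Delta(0,2)=4\,\mathrm{Re}(\bar\alpha\mu\xi)$. The words $RE\bar E$ and $ER\bar E$ give

$$\Delta(1,3)=4\,\mathrm{Re}\big[\bar\alpha\big(\tfrac12g_R\mu+\xi\alpha\bar g_R\big)\big].$$

At $(2,4)$ the words are $RRE\bar E$, $ERR\bar E$ and $RER\bar E$. The first two have half the weights of the two words at $(1,3)$, and the third has weight $\frac12\alpha|g_R|^2$. Repeating the count with $L$ in place of $R$, we obtain

$$\Delta(2,4)=\tfrac12\Delta(1,3)+2|\alpha g_R|^2,\qquad\Delta(-2,4)=\tfrac12\Delta(-1,3)-2|\alpha g_L|^2.\tag{18}$$

All these values of $\Delta$ vanish by assumption. Hence $g_R=g_L=0$, and (II) holds.

**Condition (II) implies statement 1.** Formula (17) applies with $g_R=g_L=0$, so only words in $E$ and $\bar E$ contribute. Diagonal coin unitaries commute with $S$. After conjugating $\Phi$ and $\rho_0$ by one, we may assume that $\alpha$ is real. We may also assume $\alpha\neq0$, since otherwise (I) holds.

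The condition $\mathrm{Tr}[Z\Phi(\rho_0)]=0$ now gives $\langle R|\rho_0|L\rangle=iy$ with $y$ real. Therefore $\xi=iy(\lambda-\bar\mu)$, and

$$\mathrm{Re}(\lambda\bar\xi)=-y\,\mathrm{Im}(\lambda\mu)=\mathrm{Re}(\mu\xi)=0.$$

Consider a word that ends in $\bar E$, has $n$ copies of each letter, and has $r$ runs of $E$. If it starts with $E$, its weight is $\mu\xi\,|\mu|^{2r-2}|\lambda|^{2n-2r}$. If it starts with $\bar E$, its weight is $\lambda\bar\xi\,|\mu|^{2r}|\lambda|^{2n-2r-2}$. Both are purely imaginary, so (17) vanishes at all times.

**Five steps are needed.** Let $\Phi$ measure $\sigma_x$ or $\sigma_z$ with equal probability, and then prepare the eigenstate of the other observable with the observed eigenvalue. Let $\rho_0$ be an eigenstate of $\sigma_y$. The table applies with $\xi=\lambda=\mu=0$ and $\alpha=g_R=-g_L=\frac14$. Hence $\Delta(\cdot,t)=0$ for $t\le3$, whereas $\Delta(2,4)=1/128$. This walk is binomial through time 4 but not at time 5.

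**The bound on $p$.** In case (I), $(1-p)C^\dagger ZC=-p\,\mathcal K^\dagger(C^\dagger ZC)$. In case (II), $\Phi(Z)=0$, so $(1-p)Z=-p\,\mathcal K(Z)$. The map $\mathcal K^\dagger$ contracts the operator norm and $\mathcal K$ contracts the trace norm. In both cases $1-p\le p$. ∎

Condition (I) describes exactly the channels that work for every $\rho_0$, because the first step already forces it. It contains the channel of [1], which therefore has the smallest error probability possible for a fixed memoryless channel. For the Hadamard coin, bit flips with probability $1/2$ satisfy (II) exactly when $\mathrm{Tr}(\sigma_x\rho_0)=0$. This matches the state-dependent case found in [8].

## 7. Conclusion

For every coin, $\Theta(\sqrt T)$ position-independent kicks in $T$ steps are necessary and sufficient, on average, to give a QW on a line the exact classical position distribution throughout. One noise process achieves this for all times and all initial coin states. A fixed memoryless channel must instead act with probability at least $1/2$ per step, even when the initial coin state is chosen to help, and Proposition 3 lists all such channels that succeed.

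These results concern the position distribution of a walker that starts at one site, which is the subject of the main proposition of [1]. The channel of [1] also removes that walker's position coherences and applies to non-local initial states. We do not claim these two properties for the sparse noise, and we have not optimized the constant $A$.
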